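\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\RP}{\mathbb{RP}^3}
\newcommand{\Kh}{H_{\mathrm{Kh}}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title{Sano's slice obstruction and Gluck twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

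\begin{abstract}
We show that Sano's slice obstruction, which comes from an operator $e$ on Khovanov cohomology, cannot detect an exotic Gluck twist. To do this we extend his concordance invariance of $e$ to cobordisms of any genus in connected sums of complex projective planes, provided all coordinates of the homology class are $0$ or $\pm1$. The obstruction also vanishes on strongly negative amphichiral knots.
\end{abstract}

\maketitle

\section{Introduction}

A knot which bounds a smooth disc in a homotopy $4$-ball, but not in $B^4$, shows that this homotopy ball is exotic. Freedman, Gompf, Morrison and Walker \cite{FGMW} proposed to search for such knots using the $s$-invariant of Rasmussen \cite{Ras}. For Gluck twists of $2$-knots in $S^4$ this cannot work, by a result of Manolescu, Marengon, Sarkar and Willis \cite{MMSW}. The question returns whenever Khovanov cohomology produces a stronger slice obstruction.

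Such an obstruction was recently found by Sano. Following \cite{GHM}, he defined in \cite{Sano1} an operator $e$ of bidegree $(-2,-4)$ on Khovanov cohomology, and proved in \cite{Sano2} that it commutes with concordance maps. The cohomology of the unknot is therefore a direct summand of the cohomology of a slice knot, as a module over $e$ and the basepoint action $x$. This rules out sliceness for $29$ knots on which the obstructions computed by Dunfield and Gong \cite{DG} vanish. Grlj \cite{Grlj} has since combined $e$ with the second Steenrod square to treat many more knots, among them the Conway knot.

We prove that Sano's obstruction vanishes for every knot which is slice in a Gluck twist. In fact, it vanishes if the knot bounds discs in punctured connected sums of both $\CP$ and $\CPbar$, whose homology classes have all coordinates in $\{0,\pm1\}$, see Theorem \ref{thm:summand}. This holds over every commutative ring. It follows from Theorem \ref{thm:main}, which assigns to a cobordism of genus $g$ in $(S^3\times[0,1])\#r\CP$, with the same restriction on its class, a map whose $(g+1)$-fold commutator with $e$ is zero. Sano's theorem is the case $g=r=0$, and we use it in the proof.

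The adjunction inequality for $s$ in these manifolds is due to \cite{MMSW} for null-homologous surfaces and to Ren \cite{Ren1} in general, see also \cite{RW}. It does not pass automatically to finer invariants: by \cite{Ren2} it holds for a refinement using $\Sq^1$, but not for all refinements using cohomology operations. For $e$ there is the added difficulty that its definition involves the order in which the whole knot passes through its crossings. Our approach is to remove from the complex of a full twist everything in negative homological degree. All new terms which the twist contributes to $e$ land in the part that has been removed.

Applications are given in Section \ref{sec:applications}. We do not treat arbitrary homotopy $4$-balls, nor Grlj's condition on $\Sq^2$. Section \ref{sec:remarks} says what remains of the latter.

\section{Bar-Natan cohomology and Sano's operator}

Let $A=\Z[H,x]/(x^2-Hx)$, with $H$ and $x$ of quantum degree $-2$. We use Bar-Natan's category of dotted cobordisms \cite{BN} for this Frobenius algebra, compare \cite[\S 2]{Sch}. Thus a sphere is $0$, a sphere with one dot is $1$, two dots equal $H$ times one dot, and a neck can be cut according to $x\otimes1+1\otimes x-H$. An oriented tangle diagram $T$ has a cochain complex $\br{T}$ over this category. Its homotopy type is a tangle invariant, and it depends on the orientation only through a shift determined by the numbers $n_\pm$ of positive and negative crossings. Gluing tangles corresponds to tensoring complexes.

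For a knot diagram $D$ of $K$ we get a complex $C(D)$ of free $\Z[H]$-modules. If $R$ is a commutative ring, on which we let $H$ act as $0$, the cohomology of $C(D)\otimes_{\Z[H]}R$ is the Khovanov cohomology $\Kh(K;R)$. For the unknot $U$ it has a basis $1,x$ in bidegrees $(0,1)$ and $(0,-1)$.

Call a cochain map \emph{local} if it is a homotopy equivalence after inverting $H$. A connected oriented cobordism of genus $g$ between knots in $S^3\times[0,1]$ induces a local map of bidegree $(0,-2g)$. This is Rasmussen's argument \cite{Ras}; see \cite{LS} for the version over $\Z[H]$.

We also need to know what inverting $H$ does to tangles. Call a tangle diagram \emph{flat} if it has neither crossings nor closed components. Two flat diagrams $\delta,\delta'$ with the same endpoints glue to a union of $k$ circles, and neck cutting identifies $\Hom(\delta,\delta')$ with $A^{\otimes k}$. In particular, the morphisms of highest quantum degree are the integer multiples of the cobordism $s_{\delta,\delta'}$ consisting of $k$ undotted discs.

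After inverting $H$, a dot at an endpoint gives complementary idempotents $x/H$ and $1-x/H$. Fix a checkerboard colouring, and associate the first with the orientation of the endpoint that has a black region on its left, and the second with the opposite one. Taking products, every orientation $c$ of the endpoints gives a central idempotent $\varepsilon_c$. These are orthogonal and sum to $1$. We say that $c$ is \emph{compatible} with a tangle if it extends to an orientation of the tangle. The next lemma is the argument of Bar-Natan and Morrison \cite{BNM}, and takes place in the idempotent completion.

\begin{lemma}\label{lem:localize}
After inverting $H$ the following holds.
\begin{enumerate}
\item Let $\delta,\delta'$ be flat. If $c$ is compatible with both, then $\Hom(\delta,\delta')\varepsilon_c$ is free of rank one over $\Z[H^{\pm1}]$, generated by the isomorphism $s_{\delta,\delta'}\varepsilon_c$. Otherwise it is $0$.
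\item Let $T$ have no closed components. If $c$ is not compatible with $T$, then $\br{T}\varepsilon_c$ is contractible. If it is, and $T$ is oriented by $c$, then $\br{T}\varepsilon_c$ is homotopy equivalent to $\delta\varepsilon_c$ for a flat $\delta$, placed in homological degree $0$ with some quantum shift.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A[H^{-1}]\cong\Z[H^{\pm1}]\times\Z[H^{\pm1}]$, so $\Hom(\delta,\delta')$ splits into summands of rank one, one for each orientation of the $k$ circles. A closed surface with one of the two idempotents on each component evaluates to $\pm H^j$ for some $j$. Closing up shows that $s_{\delta',\delta}s_{\delta,\delta'}\varepsilon_c$ is a unit multiple of the identity, which gives (1).

For a single crossing and a compatible $c$, only the oriented smoothing survives. For any other $c$ either no smoothing survives, or both do and the saddle is an isomorphism. Now insert the idempotents on all edges of $T$. Only an orientation of $T$ extending $c$ can contribute, and there is at most one. It contributes the oriented resolution with an idempotent on each circle, and such circles can be removed at the cost of a quantum shift.
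\end{proof}

To define $e$, set $H=0$ and number the crossings of $D$. For a crossing $c$ let $\chi_c$ be the endomorphism of homological degree $-1$ obtained by reversing all edges of the cube in the direction of $c$. Each reversed edge carries the reverse saddle, with the sign that the edge has in the coboundary. This sign is $(-1)^t$, where $t$ is the number of earlier crossings with a $1$-smoothing. We have
\begin{equation}\label{eq:exterior}
\chi_c^2=0,\qquad \chi_c\chi_{c'}=-\chi_{c'}\chi_c.
\end{equation}
Walk once along the knot from a basepoint, and let $c_0,c_1,\ldots$ be the crossings met, so that each crossing is listed twice. \emph{Sano's operator} is
\begin{equation}\label{eq:e}
e=\sum_{\mu<\nu}(-1)^{\mu+\nu}\chi_{c_\mu}\chi_{c_\nu}.
\end{equation}
This form of the definition is taken from \cite[\S 2.3]{Grlj}. The operator $e$ is a cochain map which commutes with multiplication by $x$ at the basepoint. We need the following result, see \cite[Thm.1]{Sano2} and the summary in \cite[Thm.3.1]{Grlj}.

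\begin{theorem}[Sano]\label{thm:sano}
The map induced by $e$ on $\Kh(K;R)$ does not depend on the basepoint. It commutes with the maps induced by Reidemeister moves and by concordances in $S^3\times[0,1]$.
\end{theorem}

All these maps also commute with $x$, at least up to sign, which is all we will use.

\begin{definition}
A knot $K$ \emph{satisfies Sano's condition} over $R$ if $\Kh(U;R)$ is a direct summand of $\Kh(K;R)$ as a bigraded $R[x,e]$-module.
\end{definition}

Slice knots satisfy this condition \cite[Thm.2]{Sano2}. Over a field it is equivalent to $r(K)\geq1$, where $r$ is the computable invariant of \cite[Prop.6.6]{Sano2}.

\section{Cobordisms in connected sums of $\CP$}\label{sec:statements}

Let $W_r=(S^3\times[0,1])\#r\CP$. A surface in $W_r$, or in a punctured connected sum of copies of $\CP$ or of $\CPbar$, has a relative homology class in $\Z^r$, where we use the basis of projective lines. We call the surface \emph{small} if every coordinate of this class is $0$ or $\pm1$. All surfaces are smooth, oriented and properly embedded. For a map $F$ between the Khovanov cohomologies of two knots we write $\ad_e(F)=eF-Fe$.

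\begin{theorem}\label{thm:main}
Suppose there is a small connected cobordism of genus $g$ in $W_r$ from the knot $K_0$ to the knot $K_1$. Then there is a local map of bidegree $(0,-2g)$ from the complex of $K_0$ to that of $K_1$, such that for every commutative ring $R$ the induced map
\[
F\colon\Kh(K_0;R)\to\Kh(K_1;R)
\]
commutes with $x$ up to sign and satisfies $\ad_e^{\,g+1}(F)=0$.
\end{theorem}

\begin{theorem}\label{thm:summand}
Suppose $K$ bounds a small disc in a punctured $\#r\CP$, and a small disc in a punctured $\#r'\CPbar$, for some $r,r'\geq0$. Then $K$ satisfies Sano's condition over every commutative ring.
\end{theorem}

The plan is to cut the cobordism into pieces which can be seen in a diagram. Call an orientation of $m$ parallel strands \emph{balanced} if the numbers of upward and downward strands differ by at most one. A \emph{balanced twist} inserts a left-handed full twist into parallel strands of a knot that are oriented in this way. Changing a negative crossing to a positive one is an example with $m=2$. A \emph{double band move} is a pair of disjoint oriented band surgeries which turns a knot into a knot.

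The following is a version of the description of positive knots by Cochran and Tweedy \cite{CT}, combined with the normal form of \cite{KSS}.

\begin{lemma}\label{lem:normal}
Under the assumptions of Theorem \ref{thm:main}, one can pass from $K_0$ to $K_1$ by a concordance, $r$ balanced twists, $g$ double band moves, and another concordance.
\end{lemma}

Write $\one_m$ for the complex of the trivial braid on $m$ strands, and $X_m$ for the complex of the left-handed full twist with a balanced orientation. All balanced orientations give the same $n_\pm$, so $X_m$ does not depend on which one we take.

\begin{proposition}\label{prop:twist}
For every $m\geq0$ the following holds over $\Z[H]$.
\begin{enumerate}
\item $X_m$ is homotopy equivalent to a complex which is zero in negative homological degrees.
\item There is a cochain map $f_m\colon\one_m\to X_m$ of bidegree $(0,0)$ such that, after inverting $H$, the map $f_m\varepsilon_c$ is a homotopy equivalence for every balanced orientation $c$.
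\end{enumerate}
\end{proposition}

\begin{remark}
The degree bound in (1) goes back to Sto\v{s}i\'c \cite{Sto} and Rozansky \cite{Roz}. Over a field, (2) is essentially the calculation of $s$ for the torus links $T(m,m)$ with balanced orientation in \cite{MMSW,Ren1}. We give a direct proof because we want both statements for tangles and over the integers.
\end{remark}

The next two propositions describe how $e$ interacts with the two kinds of move.

\begin{proposition}\label{prop:twistcommutes}
If $K'$ is obtained from $K$ by a balanced twist on $m$ strands, then $f_m$ induces a local map of bidegree $(0,0)$. The resulting map $\Kh(K;R)\to\Kh(K';R)$ commutes with $x$ and with $e$.
\end{proposition}

\begin{proposition}\label{prop:bands}
The map $S\colon\Kh(K;R)\to\Kh(K';R)$ induced by a double band move satisfies $\ad_e^{\,2}(S)=0$.
\end{proposition}

\section{Proofs}

We write $Y'Y$ for the complex obtained by stacking $Y'$ on top of $Y$, and use the same notation for morphisms. Composition of morphisms is denoted by $\circ$. Let $\Hom^j(Y,Z)$ be the graded $\Z[H]$-module of homotopy classes of cochain maps of homological degree $j$, and let $\Hom^j_H(Y,Z)$ be its localization at $H$. Finally, $\cup_i$ is the flat tangle from $m-2$ to $m$ points which joins the $i$-th and $(i+1)$-st top points, and $\cap_i$ is its reflection.

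A cup can be pulled through a full twist. Orienting the remaining strands in a balanced way, we get a homotopy equivalence of bidegree $(0,0)$
\begin{equation}\label{eq:cup}
X_m\cup_i\;\simeq\;\cup_iX_{m-2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:twist}(1)]
We use induction on $m$. For $m\leq1$ we have $X_m=\one_m$, so let $m\geq2$ and write $X=X_m$.

Let $B$ be the complex of the right-handed full twist with all strands oriented upwards. It lives in degrees $\geq0$, and up to a quantum shift $B^0=\one_m$. Denote by $B^{\geq j}$ the subcomplex in degrees $\geq j$. For $j\geq1$ every summand of $B^j$ has the form $\cup_i\delta$, as we see by looking at the topmost crossing with a $1$-smoothing. By (\ref{eq:cup}) and induction, $X\cup_i\delta$ is equivalent to a complex in degrees $\geq0$. Taking iterated mapping cones gives
\begin{equation}\label{eq:bound}
XB^{\geq j}\mbox{ is equivalent to a complex in degrees }\geq j\qquad(j\geq1).
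\end{equation}

The two twists cancel. Reorienting the left-handed twist from upwards to balanced lowers $n_-$ by $t=2\lfloor m/2\rfloor\lceil m/2\rceil$. Hence $XB$ is equivalent to a copy of $\one_m$ in homological degree $t\geq2$. There is an exact triangle
\begin{equation}\label{eq:triangle}
XB^{\geq1}\longrightarrow XB\longrightarrow X\longrightarrow XB^{\geq1}[1],
\end{equation}
where we suppress the quantum shift of $B^0$. Thus $X$ is equivalent to the cone of the first map, which lives in degrees $\geq0$ by (\ref{eq:bound}).
\end{proof}

Notice that if $\delta$ is flat and $Z$ is equivalent to a complex in degrees $\geq j$, then $\Hom^j(\delta,Z)$ is a submodule of a free $\Z[H]$-module. So it injects into $\Hom^j_H(\delta,Z)$, and we call the elements in its image \emph{integral}.

\begin{proof}[Proof of Proposition \ref{prop:twist}(2)]
By a \emph{matching} we mean a flat tangle to $m$ points from $0$ or $1$ points, according to the parity of $m$. Every balanced orientation is compatible with some matching: join two adjacent points of opposite orientation and use induction. Fix one of the alternating orientations $c_0$. It is compatible with every matching.

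We prove by induction on $m$ that there is an $f_m$ as claimed for which, in addition, $f_ma\colon a\to X_ma$ is a homotopy equivalence over $\Z[H]$ for every matching $a$. For $m\leq1$ take the identity. Let $m\geq2$ and $X=X_m$. We first construct the map after inverting $H$, and then show that it is integral.

{\bf Step 1.} If $c$ has $k$ upward strands, the left-handed twist oriented by $c$ has $k(k-1)+(m-k)(m-k-1)$ negative crossings. This number takes its minimum exactly for balanced $c$. By Lemma \ref{lem:localize},
\[
\Hom^0_H(\one_m,X)=\bigoplus_{c\ \mathrm{balanced}}P_c,
\]
where $P_c$ is free of rank one over $\Z[H^{\pm1}]$ and is generated by a homotopy equivalence $\one_m\varepsilon_c\to X\varepsilon_c$. Let $a$ be a matching or a cup $\cup_i$, and let it be compatible with $c$. Stacking on $a$ takes equivalences to equivalences, so it identifies $P_c$ with the summand of $\Hom^0_H(a,Xa)$ on which the top points are oriented by $c$.

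For a matching $a$, repeated use of (\ref{eq:cup}) gives a homotopy equivalence $\varphi_a\colon a\to Xa$ of bidegree $(0,0)$. The endomorphisms of $a$ of quantum degree $0$ are the integer multiples of the identity, so $\varphi_a$ is unique up to sign. For every $c$ compatible with $a$ it determines a generator $\varphi_a(c)\in P_c$ of quantum degree $0$. There are only two such generators, so we can choose the signs of the $\varphi_a$ to make $\varphi_a(c_0)$ independent of $a$.

{\bf Step 2.} We claim that $\varphi_a(c)=\varphi_b(c)$ whenever $c$ is compatible with both matchings $a$ and $b$. Let $s=s_{a,b}$. Since $Xb\simeq b$, the two maps
\[
(Xs)\circ\varphi_a\qquad\mbox{and}\qquad\varphi_b\circ s
\]
lie in the part of $\Hom^0(a,Xb)\cong\Hom(a,b)$ of highest quantum degree, which is infinite cyclic. Their $c$-components are $\varphi_a(c)s$ and $\varphi_b(c)s$. For $c=c_0$ these are equal and non-zero, so the two maps are equal. As $s\varepsilon_c$ is an isomorphism, the claim follows.

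We therefore get an element $\varphi\in\Hom^0_H(\one_m,X)$ of quantum degree $0$, whose component $\varphi(c)$ generates $P_c$ for every balanced $c$, and which satisfies $\varphi a=\varphi_a$ for every matching $a$.

{\bf Step 3.} Next we show that $\varphi\cup_i$ is integral. Let $g_i\colon\cup_i\to X\cup_i$ be the composition of $\cup_if_{m-2}$ with the equivalence (\ref{eq:cup}). By Step 1 it has components $g_i(c)\in P_c$, for the balanced $c$ compatible with $\cup_i$.

If $a'$ is a matching of $m-2$ points and $a=\cup_ia'$, then $g_ia'$ is a homotopy equivalence by induction, so it equals $\pm\varphi_a$. Thus $g_i(c)=\pm\varphi(c)$ for all $c$ compatible with $a$, with a sign depending only on $a$. Taking $c=c_0$ shows that the sign does not depend on $a$ either. Every balanced $c$ compatible with $\cup_i$ is compatible with some $\cup_ia'$. Hence $\varphi\cup_i=\pm g_i$, which is integral.

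The summands of $B^1$ are shifts of the diagrams $\cup_i\cap_i$, so $\varphi B^1\colon B^1\to XB^1$ is integral as well. Here and below we regard $B^1$ as an object in homological degree $0$.

{\bf Step 4.} Since $t\geq2$, both $\Hom^0(\one_m,XB)$ and $\Hom^1(\one_m,XB)$ vanish. So (\ref{eq:triangle}) gives $\Hom^0(\one_m,X)\cong\Hom^1(\one_m,XB^{\geq1})$. By (\ref{eq:bound}) we also have $\Hom^1(\one_m,XB^{\geq2})=0$. The long exact sequence of $B^{\geq2}\subset B^{\geq1}$ now yields an exact sequence
\[
0\longrightarrow\Hom^0(\one_m,X)\stackrel{\alpha}{\longrightarrow}\Hom^0(\one_m,XB^1)\stackrel{\beta}{\longrightarrow}\Hom^2(\one_m,XB^{\geq2}).
\]
Up to sign, $\alpha$ is composition with $Xd$, where $d\colon B^0\to B^1$ is the coboundary. The sequence stays exact after inverting $H$, and by (\ref{eq:bound}) its last group injects into its localization.

The element $(Xd)\circ\varphi=(\varphi B^1)\circ d$ is integral by Step 3. Its image under $\beta$ vanishes after inverting $H$, and hence vanishes. So $\alpha(\varphi)=\alpha(f_m)$ for some $f_m\in\Hom^0(\one_m,X)$. By injectivity of $\alpha$ we have $f_m=\varphi$ after inverting $H$, and by Step 2 this $f_m$ has all the required properties.
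\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twistcommutes}]
Choose diagrams $D$ of $K$ and $D'$ of $K'$ which agree outside a rectangle, such that the rectangle contains the trivial braid in $D$ and the standard diagram of the twist in $D'$. Let $T$ be the tangle outside. We put the basepoint on $T$, and number the crossings of $T$ first. Then
\[
C(D)=\br{T}\otimes\one_m,\qquad C(D')=\br{T}\otimes X_m,
\]
and $1\otimes f_m$ is a cochain map of bidegree $(0,0)$ which commutes with $x$.

After inverting $H$, both complexes split according to the orientations $c$ of the endpoints of $T$. By Lemma \ref{lem:localize} a summand is contractible unless $c$ comes from one of the two orientations of the knot. These are balanced, so $1\otimes f_m$ is local.

Now set $H=0$, and write $e$ and $e'$ for the operators (\ref{eq:e}) of $D$ and $D'$. We can write $e=e_T\otimes1$, where $e_T$ is an endomorphism of the graded object underlying $\br{T}$. A full twist is a pure braid, and each of its strands passes through $2(m-1)$ crossings. Hence the crossings of $T$ are met in the same order in $D'$ as in $D$, and in positions of the same parity. It follows that
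\[
e'=e_T\otimes1+\sum_l u_l\otimes v_l,
\]
where the sum collects the terms of (\ref{eq:e}) involving a crossing of the twist, and the Koszul signs are absorbed into the $u_l$. Each $v_l$ is an endomorphism of the graded object underlying $X_m$, of homological degree $-1$ or $-2$.

By Proposition \ref{prop:twist}(1) there is a homotopy equivalence $p\colon X_m\to N$ with $N$ zero in negative degrees. The morphism $p\circ v_l\circ f_m$ goes from an object in degree $0$ to $N^{-1}$ or $N^{-2}$, so it is zero. Therefore
\[
(1\otimes p)\circ e'\circ(1\otimes f_m)=e_T\otimes(p\circ f_m)=(1\otimes p)\circ(1\otimes f_m)\circ e.
\]
Since $1\otimes p$ is a homotopy equivalence, $e'\circ(1\otimes f_m)$ and $(1\otimes f_m)\circ e$ induce the same map on cohomology, for any coefficients $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bands}]
After an isotopy both bands are short and lie in the plane of the diagram, away from the crossings. The diagrams $D$ and $D'$ of the two knots then have the same crossings. By (\ref{eq:exterior}), the exterior algebra $\Lambda$ on the $\chi_c$ acts on both complexes with $H=0$, and the composition $S$ of the two saddles is $\Lambda$-linear.

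The result of the move is a knot, so the feet of the two bands alternate along $K$. Together with the basepoint they cut $K$ into arcs $I_0,\ldots,I_4$, in this order. The knot $K'$ runs through them in the order $I_0,I_3,I_2,I_1,I_4$.

Let $n_j$ be the number of times that $I_j$ passes through a crossing. Doing only one of the band surgeries closes up $I_1\cup I_2$ or $I_2\cup I_3$ to a component of a link diagram. So $n_1+n_2$ and $n_2+n_3$ are even, and each passage through a crossing has a position of the same parity in $D$ and $D'$.

Let $\xi_j\in\Lambda$ be the sum of $(-1)^\mu\chi_{c_\mu}$ over the passages on $I_j$. Regard the operators $e$ and $e'$ of the two diagrams as elements of $\Lambda$. They differ only in the order of the factors coming from two different arcs among $I_1,I_2,I_3$. Hence
\[
e-e'=2(\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3)=2(\xi_1+\xi_2)(\xi_2+\xi_3).
\]
This is a product of two elements of degree one in an exterior algebra, so its square is zero. As $e$ and $e'$ are even, they commute, and we get
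\[
e'^2S-2e'Se+Se^2=S(e'-e)^2=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
The manifold $W_r$ is obtained from $S^3\times[0,1]$ by attaching $2$-handles along a $(+1)$-framed unlink $u_1,\ldots,u_r$, and adding a collar. Make the cobordism $\Sigma$ transverse to the cocores. Finger moves push each intersection point over the boundary of its cocore into the collar, so we may assume that $\Sigma$ misses the handles.

As usual we can move the minima of $\Sigma$ below, and the maxima above, all saddles and handles. The bands describing the saddles can be made disjoint from each other and from the $u_i$. After this, bands and handles can be attached in any order.

Cap off $\Sigma$ abstractly with two discs. The bands are then the edges of a cell decomposition of a closed surface of genus $g$. Choose a spanning tree, and a spanning tree of the dual graph which uses none of the same edges. This leaves $2g$ bands.

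First attach the bands of the tree. Together with the minima they form a concordance from $K_0$ to a knot $J$. Next attach the handles. Blowing down $u_i$ inserts a left-handed full twist into the strands passing through its spanning disc. The linking number of $J$ and $u_i$ is, up to sign, the $i$-th coordinate of $[\Sigma]$, so these twists are balanced.

Then attach the $2g$ bands left over. They turn a knot into a knot. If $g>0$, two of them must have alternating feet, for otherwise the result would have $2g+1$ components. These two form a double band move, and we continue by induction. Finally, the bands of the dual tree and the maxima form a concordance to $K_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compose the maps belonging to the steps in Lemma \ref{lem:normal}, with Reidemeister maps in between. Each is local and commutes with $x$ up to sign, and the bidegrees add up to $(0,-2g)$.

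By Theorem \ref{thm:sano} and Proposition \ref{prop:twistcommutes}, all factors are annihilated by $\ad_e$ on Khovanov cohomology, except possibly for the $g$ double band moves. These are annihilated by $\ad_e^{\,2}$, by Proposition \ref{prop:bands}. Since $\ad_e(F'\circ F)=\ad_e(F')\circ F+F'\circ\ad_e(F)$, the composition is annihilated by $\ad_e^{\,g+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summand}]
Puncturing the first disc gives a small annulus in $W_r$ from $U$ to $K$. Puncturing the second and reversing the interval direction gives a small annulus in $W_{r'}$ from $K$ to $U$. Theorem \ref{thm:main} provides local maps of bidegree $(0,0)$ in both directions. The induced maps
\[
F\colon\Kh(U;R)\to\Kh(K;R),\qquad G\colon\Kh(K;R)\to\Kh(U;R)
\]
commute with $e$, and with $x$ up to sign.

The composition of the two local maps is a $\Z[H]$-linear endomorphism of $A$ of degree $0$. It therefore has the form $1\mapsto k_1$, $x\mapsto k_2x+k_3H$ with integers $k_i$. It is invertible over $\Z[H^{\pm1}]$, so $k_1k_2=\pm1$. In particular $GF(x)=\pm x$.

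Let $w=F(1)$, and let $\gamma(z)\in R$ be the coefficient of $x$ in $G(z)$. Since $e=0$ on $\Kh(U;R)$, we have
\begin{equation}\label{eq:pair}
ew=0,\qquad\gamma\circ e=0,\qquad\gamma(xw)=\pm1.
\end{equation}
Define $i\colon\Kh(U;R)\to\Kh(K;R)$ by $i(1)=w$ and $i(x)=xw$, and define $\pi$ in the other direction by $\pi(z)=\gamma(xz)\cdot1+\gamma(z)\cdot x$. By (\ref{eq:pair}) both are bigraded $R[x,e]$-linear maps, and $\pi\circ i=\pm\id$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Gluck twists}
Following \cite{MP}, a knot is \emph{biprojectively H-slice} if it bounds null-homologous discs in a punctured $\#r\CP$ and in a punctured $\#r'\CPbar$. Theorem \ref{thm:summand} applies to all such knots.

\begin{corollary}\label{cor:gluck}
Let $M$ be the Gluck twist of a $2$-knot in $S^4$. If $K$ bounds a smooth disc in the complement of an open ball in $M$, then $K$ satisfies Sano's condition over every commutative ring. In particular $r(K)\geq1$ over every field.
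\end{corollary}

\begin{proof}
There are diffeomorphisms $M\#\CP\cong\CP$ and $M\#\CPbar\cong\CPbar$, see \cite[\S 5.2]{GS} and \cite{MMSW}. Forming the connected sums away from the disc shows that $K$ is biprojectively H-slice.
\end{proof}

So none of the $29$ knots of \cite[Thm.3]{Sano2} is slice in any Gluck twist.

Null-homologous discs are preserved by untwisted satellite operations whose pattern is slice in $S^3$. The figure-eight knot can be unknotted by a crossing change of either sign, so all such satellites of it satisfy Sano's condition. This includes its Whitehead doubles, and its $(2,1)$-cable, which is not slice by \cite{DKMPS}. The positive untwisted Whitehead double of the left-handed trefoil also satisfies the condition: the clasp gives a disc in $\CP$, and the companion gives one in $\CPbar$.

\subsection{Amphichiral knots}
A knot is \emph{strongly negative amphichiral} if it can be placed in $S^3\subset\R^4$ so that it is invariant under $\iota=\mathrm{diag}(1,-1,-1,-1)$ and contains both fixed points. Such knots are slice in a rational homology ball \cite{Kaw,Lev}. A variation of that construction produces small discs, which this time are not null-homologous.

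\begin{corollary}
Every strongly negative amphichiral knot satisfies Sano's condition over every commutative ring.
\end{corollary}

\begin{proof}
Divide $S^3\times[-1,1]$ by the involution $(y,t)\mapsto(\iota y,-t)$. The quotient is the complement of a ball in the suspension of $\RP$, and $K\times[-1,1]$ descends to a disc with boundary $K$ which passes through both cone points.

Near a fixed point the involution is $-1$ on $\R^4$, and we may assume that the annulus is a plane. Choose an orthogonal complex structure which makes this plane a complex line and induces the opposite of the given orientation. Blowing up the origin before taking the quotient replaces the cone by the disc bundle over $S^2$ of Euler number $+2$, and the plane by a fibre. Doing this at both points, we get a smooth disc for $K$ in a punctured closed manifold $V$. This manifold consists of two such disc bundles, glued by an isometry of $\RP$, and the disc meets each zero section once.

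The first bundle is given by a $2$-framed unknot. The second adds a $2$-handle along a projective line in $\RP$, which is isotopic to a meridian of the unknot, and a $4$-handle. So $V$ is described by a Hopf link with framings $2$ and $k$, where $2k-1=\pm1$. The two zero sections show that $V$ is positive definite. Hence $k=1$, and a handle slide gives $V\cong\CP\#\CP$.

The zero sections are orthogonal classes of square $2$, so up to sign they are $(1,1)$ and $(1,-1)$. The class of the disc has intersection number $\pm1$ with both, and is therefore $(\pm1,0)$ or $(0,\pm1)$. Thus the disc is small. Complex structures inducing the given orientation produce a small disc in $\CPbar\#\CPbar$ in the same way, and Theorem \ref{thm:summand} applies.
\end{proof}

\subsection{Concordance order and genus}
For knots bounding a disc in one of the two definite manifolds, failure of Sano's condition gives more than non-sliceness. Twists of a single sign were used in this way, together with $s$-invariants of satellites, in \cite{DKLT}.

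\begin{corollary}
Suppose $K$ fails Sano's condition over some ring, and can be turned into a slice knot by changing crossings which all have the same sign. Then $K$ has infinite order in the smooth concordance group.
\end{corollary}

\begin{proof}
Say the crossings are positive, the other case being symmetric. Then $K$ bounds a null-homologous disc in some punctured $\#r\CP$. If the sum of $n\geq1$ copies of $K$ were slice, $K$ would be concordant to the sum of $n-1$ copies of its reversed mirror. It would then bound a null-homologous disc in a punctured $\#r(n-1)\CPbar$, contradicting Theorem \ref{thm:summand}.
\end{proof}

Theorem \ref{thm:main} also gives a necessary condition for Rasmussen's genus bound to be sharp. It applies in particular to surfaces in $B^4$.

\begin{corollary}
Let $\F$ be a field, and suppose $K$ bounds a small connected surface of genus $g$ in a punctured $\#r\CP$. If $s^\F(K)=-2g$, there is a non-zero class $w\in\Kh^{0,1-2g}(K;\F)$ with $e^{g+1}w=0$. It is the reduction of a class in the cohomology of $C(D)\otimes\F$ which is not $H$-torsion.
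\end{corollary}

\begin{proof}
Take $K_0=U$ and $w=F(1)$ in Theorem \ref{thm:main}. Since $e=0$ for the unknot, $e^{g+1}F=\ad_e^{\,g+1}(F)=0$. By locality, $w$ is the reduction of a non-torsion class of quantum degree $1-2g=s^\F(K)+1$. This is the highest quantum degree of a non-torsion class, so the class is not divisible by $H$, and $w\neq0$.
\end{proof}

\section{Remarks on the second Steenrod square}\label{sec:remarks}

Grlj's invariant $\delta(K)$ from \cite[Def.4.2]{Grlj} is the greatest common divisor of the integers $\gamma(xw)$. Here $\gamma\colon\Kh^{0,-1}(K;\Z)\to\Z$ runs over the homomorphisms with $\gamma\circ e=0$, and $w\in\Kh^{0,1}(K;\Z)$ runs over the classes with $ew=0$ whose reduction modulo $2$ is annihilated by $\Sq^2$. For slice knots $\delta(K)=1$.

If $K$ is as in Theorem \ref{thm:summand}, we can use $\gamma$ and $2w$ from (\ref{eq:pair}), and so $\delta(K)\in\{1,2\}$. For a knot which is slice in a Gluck twist, only the condition on $\Sq^2$ could make this value $2$.

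Our argument does not decide whether this happens. It relies on $e$ lowering the homological degree, so that its new terms fall below the complex of the twist. Steenrod squares raise the degree, and the complex of the twist is not zero there. We also do not know whether Sano's condition holds for knots which are slice in an arbitrary homotopy $4$-ball.

\end{document}
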